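\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\spn}{\operatorname{span}}

\title{Three Semi-Synchronous Scouts Cannot Explore\\ High-Dimensional Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A team of \emph{scouts}, each a probabilistic finite automaton, searches $\Z^d$ for a hidden target. Scouts exchange information only when they stand on the same point, and an adversary decides which of them act at each step. How large must the team be if every target is to be found after a finite expected number of moves? Dobrev, Narayanan, Opatrny and Pankratov showed that four scouts suffice in every dimension, and that three suffice under full synchrony. Whether three also suffice in every dimension without synchrony has remained open. We prove that they do not: for all $d\ge21$ the minimum is exactly four.
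\end{abstract}

\section{Introduction}

\paragraph{Model and Contribution.}
A team of scouts starts at the origin of $\Z^d$. The scouts have a finite state set $\mathcal S$, and each has its own initial state. When a scout is \emph{activated}, it reads its state and the set of states of the other scouts on its grid point. From a distribution determined by this information, it then draws a new state and a step in $\{-1,0,1\}^d$. A nonzero step is a \emph{move}. The initial states and the distributions form a \emph{protocol}.

In the \emph{semi-synchronous} model, a \emph{scheduler} chooses at each time a nonempty set of scouts to activate. It may use the past of the execution and its own coins, but it does not know the future coins of the scouts. It is \emph{fair} if it activates every scout infinitely often. The \emph{cost} of a target $x\in\Z^d$ is the number of moves made before some scout visits $x$, and is infinite if none does. A protocol is \emph{effective} if every target has finite expected cost under every fair scheduler.

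This is the setting of Dobrev et al.~\cite{DNOP}. They gave an effective protocol with four scouts for every $d$ \cite[Theorem 4.1]{DNOP}. The best known lower bound has been three \cite{CELU}, which is the true minimum for synchronous scouts. We show that the four-scout protocol is optimal in all high dimensions. In particular, synchrony saves a randomized team exactly one scout there.

\begin{theorem*}
For $d\ge21$, the smallest number of scouts in an effective semi-synchronous protocol on $\Z^d$ is four.
\end{theorem*}

Our scheduler looks at the current configuration; nothing is claimed for schedulers that must fix their choices in advance. The constant $21$ is not optimized, but our argument does not reach $d=3$, where the following remains open.

\begin{conjecture*}
Four semi-synchronous scouts are also necessary for $3\le d\le20$.
\end{conjecture*}

\paragraph{Related Work.}
Collaborative search on the infinite grid was introduced by Feinerman et al.~\cite{FKLS}. Emek et al.~\cite{ELSUW} asked how few finite automata can perform it. On $\Z^2$ they gave protocols with three synchronous scouts, three randomized semi-synchronous scouts, and four deterministic semi-synchronous scouts. Cohen et al.~\cite{CELU} proved that two randomized scouts fail on $\Z^2$, even under full synchrony. Brandt et al.~\cite{BUW} proved that three deterministic semi-synchronous scouts fail. Their method does not extend to randomized scouts, as three of those succeed in the plane. Dobrev et al.~\cite{DNOP} then treated all dimensions by encoding a stack in the distance between two scouts.

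The study of automata with pebbles is older \cite{BS}. Kondakova and Kanel-Belov \cite{KK} observe that a probabilistic automaton with two pebbles can visit every point of $\Z^d$ with probability one, for every $d$. A lower bound for three scouts therefore has to use the finiteness of the mean.

Our starting point is the key idea of \cite{CELU}. Scouts that separate behave like random walks, whose return times have heavy tails. They must therefore stay together and act as a single explorer with a look-around radius, and such an explorer can find a fixed point in finite mean time only from a few thick rays. We apply this idea with the third scout as the fixed point, activating one scout at a time as in \cite{BUW}. The team then reduces to a walk driven by one counter, the distance $n$ between the pair and the third scout.

The new difficulty is that this walk is not homogeneous. By crossing the gap, a scout can toss coins of bias $1/n$ or $2^{-n}$, a device going back to Freivalds \cite{Fre}. Such coins act as timers, so the counter may grow forever and there need be no regeneration. To control them we use the fact that two-way automata compute quotients of rational series \cite{Kan,AB}. We also use a hitting estimate that holds uniformly over all random walks on $\Z^d$. Its proof uses the level set method of Hal\'asz \cite{Hal}; for related bounds on occupation times of balls, see \cite{LPSZ}.

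\paragraph{Paper Organization.}
Section~\ref{s:main} proves the lower bound. The random walk estimates that it needs are collected in Section~\ref{s:rw}. Section~\ref{s:peb} derives a consequence for automata with two pebbles.

\section{Three Scouts on $\Z^d$}\label{s:main}

An unused scout can stand still, so it is enough to consider teams of exactly three.

\begin{theorem}\label{t:main}
Let $d\ge21$. For every protocol with three scouts on $\Z^d$, there are a target and a fair scheduler for which the expected cost is infinite.
\end{theorem}

Section~\ref{s:top} deduces the theorem from three propositions, which are proved in Sections \ref{s:line}, \ref{s:shift} and~\ref{s:box}.

Distances are taken in the $\ell_\infty$ norm. The letters $C,c$ denote positive constants that may change between occurrences. They depend only on the protocol and on objects fixed in terms of it. A point is \emph{near} a set if it is within distance $C$ of it. All subspaces are spanned by integer vectors, so that $\Z^d$ modulo a subspace is again a grid. Paths and cycles of a Markov chain always have positive probability, and $\Delta(\gamma)$ is the displacement along a path $\gamma$.

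\subsection{Top Level Proof}\label{s:top}

Fix a protocol with three scouts, and assume that it is effective. From now on, schedulers activate one scout at a time. A configuration of positions and states is \emph{reachable} if some finite sequence of activations leads to it with positive probability.

\begin{lemma}\label{l:restart}
Start from a reachable configuration.
\begin{enumerate}
\item[(i)] Some sequence of activations produces a move with positive probability.
\item[(ii)] For all but finitely many $x$, and under every scheduler, fair or not, the expected number of moves made before $x$ is visited is finite. For the initial configuration this holds for all $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a finite execution that leads to the configuration, and let $x$ be a point it does not visit. If (i) fails, then a fair scheduler that first attempts this execution misses $x$ with positive probability. If (ii) fails for $x$, then for each $j$ some finite initial part of the offending schedule yields at least $2^j$ moves in expectation before $x$ is visited. Choose $j\ge1$ with probability $2^{-j}$, attempt the execution, run that initial part if the attempt succeeds, and continue in round-robin order. This scheduler is fair and has infinite expected cost.
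\end{proof}

Call a sequence $f(n)$ \emph{tame} if it vanishes for all large $n$, or if
\[
f(n)=\kappa\, n^k\lambda^n\big(1+O(1/n)\big)\qquad\text{with }\kappa,\lambda>0\text{ and }k\in\Z .
\]

\begin{definition}
A \emph{counter process} is a Markov chain $(X_j,Z_j)$, with $X_j$ in a grid, such that the law of $(X_{j+1}-X_j,Z_{j+1})$ given the past depends only on the \emph{base state} $Z_j$. The base states are the pairs $(n,q)$, with \emph{level} $n\ge n_0$ and \emph{type} $q$ in a finite set $Q$, together with finitely many \emph{low} states of level $n_0-1$. The increments of $X$ are bounded, and a step changes the level by at most one. Steps from levels $n\ge n_0$ are given by finitely many \emph{arcs} $\alpha=(q,q',\delta,a)$. Such an arc leads from $(n,q)$ to $(n+\delta,q')$ with displacement $a$, and its probability $p_\alpha(n)$ is positive and tame.

A base state is \emph{regular} if either only finitely many base states are accessible from it, or no finite closed set of base states is.
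\end{definition}

The image of a counter process modulo a subspace is again a counter process. The first proposition says that the adversary can confine the team to one counter.

\begin{proposition}\label{p:red}
There are a scheduler that works in rounds, a counter process $(X_j,Z_j)$ on $\Z^d$, and a finite family $\mathcal P$ of subspaces of dimension at most two, with the following properties. Each round contains at least one move, and the pair $(X_j,Z_j)$ encodes the configuration at the start of round $j$. Every point visited in that round is near $X_j+P$ for some $P\in\mathcal P$.
\end{proposition}

The second says that the team can be moved to any point of a box of side $w$ without finding the target, with a probability that is not too small.

\begin{proposition}\label{p:shift}
There are a target $x$, a regular base state $z_0$, and linearly independent $v_1,\dots,v_{17}\in\Z^d$ with the following property. For every integer $w\ge1$ there are $y_w\in\Z^d$ and a base state $z_w$, accessible from $z_0$ and of level at most $Cw$, such that for each $k\in\{0,\dots,w-1\}^{17}$ the rounds lead to
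\[
\Big(y_w+\sum_i k_iv_i,\ z_w\Big)
\]
without visiting $x$, with probability at least $e^{-Cw^2}$.
\end{proposition}

The third says that a counter process started at a random point of such a box misses any given point for a very long time.

\begin{proposition}\label{p:box}
Consider a counter process, a regular base state $z_0$, and grid vectors $v_1,\dots,v_r$ whose span has dimension at least $15$. Fix $A>0$ and put $t=\lceil e^{Aw^2}\rceil$. Let $X_0=\sum_ik_iv_i$, with $k$ uniform in $\{0,\dots,w-1\}^r$. Then
\[
\PP(X_j=y\text{ for some }j\le t)\longrightarrow0\qquad\text{as }w\to\infty,
\]
uniformly in $y$ and in the initial base states that are accessible from $z_0$ and have level at most $t$.
\end{proposition}

These propositions imply the theorem. Take $A=2C$, with $C$ from Proposition~\ref{p:shift}. To visit $x$ in round $j$, the process must have $X_j$ modulo $P$ in a fixed finite set, for some $P\in\mathcal P$. Modulo $P$, the vectors $v_1,\dots,v_{17}$ span at least $15$ dimensions. Apply Proposition~\ref{p:box} modulo each $P$ and take a union bound. For large $w$, some choice of $k$ gives a configuration from which $x$ is missed for $t$ rounds with probability at least $1/2$. The expected number of moves before $x$ is visited is therefore at least
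\[
\tfrac12\,e^{-Cw^2}\,e^{2Cw^2}
\]
for every large $w$. This contradicts Lemma~\ref{l:restart}(ii) and proves Theorem~\ref{t:main}.

\subsection{Two Scouts Must Stay in Line with the Third}\label{s:line}

We now prove Proposition~\ref{p:red}. Put $s=|\mathcal S|$. The \emph{lone automaton} is the chain that a scout follows while it is alone on its point. A state is \emph{idle} if the lone automaton can never move from it, and \emph{restless} if the lone automaton cannot reach an idle state from it. A lone restless scout stays restless, and it moves with probability at least $c$ in any $s$ consecutive activations.

A lone scout that is not restless can become idle within $s$ activations. By Lemma~\ref{l:restart}(i), every reachable configuration therefore satisfies:
\begin{equation}\label{e:rest}
\text{if all three distances between scouts exceed $2s$, then some scout is restless.}
\end{equation}

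A \emph{run} of a lone restless scout consists of activating it until it meets another scout. Let $\cL$ be a nonempty finite set of lines through the origin that contains the displacement of every simple cycle of the lone automaton.

\begin{lemma}\label{l:run}
There is a constant $R>2s+1$ with the following properties. In a reachable configuration, let a lone restless scout stand at $y$, and let $F$ be the set of positions of the other two.
\begin{enumerate}
\item[(a)] The point $y$ is within distance $2s$ of $F+\ell$ for some $\ell\in\cL$, and the run has a finite expected number of moves.
\item[(b)] If $y$ is farther than $R$ from $F$, then the run stays within distance $s$ of a single, possibly random, line $y+\ell$ with $\ell\in\cL$.
\item[(c)] Suppose that $y$ is at distance $2s+1$ from $y'\in F$, and that the third scout is sufficiently far from all lines $y'+\ell$, $\ell\in\cL$. Then the run ends at $y'$, its law is unaffected by the third scout, and its largest distance from $y'$ has an exponential tail.
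\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume that $y$ is farther than $2s$ from $F$. Choose a closed class of the lone automaton that is accessible from the present state. Any of its states can be reached within $s$ steps. If all its cycles have zero displacement, then the scout can move forever within distance $2s$ of $y$. This contradicts Lemma~\ref{l:restart}(ii).

Otherwise Lemma~\ref{l:esc} gives an outward functional $\varphi$ and a simple cycle whose displacement $u$ has $\varphi(u)>0$. Suppose that the line $y+\R u$ is farther than $2s$ from $F$. By repeating the cycle, the scout can make $\varphi$ of its position arbitrarily large without meeting anyone. By Lemma~\ref{l:esc}, it then needs an infinite expected number of moves to enter the half-space $\{\varphi\le\max_F\varphi\}$. This half-space contains $F$ and infinitely many targets, again contradicting Lemma~\ref{l:restart}(ii).

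The first claim follows. It applies at every step of the run, so the run avoids all targets far from the lines $F+\ell$. Lemma~\ref{l:restart}(ii) now gives the second claim.

(b) Suppose that erasing loops from some path of the lone automaton, started in the present state, produces simple cycles $\gamma,\gamma'$ with linearly independent displacements. After possibly exchanging them, there are paths $\beta\gamma^i\beta'\gamma'^j$ for all $i,j\ge0$, with $\beta,\beta'$ of length at most $s$. If $R>2s(K+1)$, those with $0\le i,j\le K$ meet no scout. They end at $(K+1)^2$ points of a planar grid. Only $O(K)$ of these points can be within distance $2s$ of the lines $F+\ell$, which contradicts (a) for a large constant $K$. So all the erased cycles are parallel. The loop-erased path has length at most $s$, and (b) follows.

(c) Apply (b) when the scout is first at distance $R+1$ from $y'$. The whole run stays near one line through $y'$, so it cannot meet the third scout. Suppose that the runner is sufficiently far from $y'$ and is in a closed class. That class has a cycle with nonzero displacement along the line. Its drift must point towards $y'$, since otherwise Lemma~\ref{l:esc} contradicts (a). The time spent in transient states has an exponential tail, and so does the largest progress made against a nonzero drift.
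\end{proof}

Call two scouts a \emph{close pair} if their distance is at most $2s+1$. The scheduler performs the following \emph{round}, breaking ties by a fixed rule.
\begin{itemize}
\item If some two scouts are within distance $2s$, it activates uniformly random scouts until one of them moves.
\item Otherwise it takes a pair at distance $2s+1$. If a member of the pair is restless, it performs the run of that scout. If not, the third scout is restless by \eqref{e:rest}, and it is activated until it moves once.
\end{itemize}
By Lemmas \ref{l:restart}(i) and \ref{l:run}(a), each round ends almost surely. It contains a move and leaves a close pair.

\begin{lemma}\label{l:align}
There is a finite set of lines $\cL^*\supseteq\cL$ with the following property. In every reachable configuration with a close pair, the third scout is near a line through a member of the pair whose direction is in $\cL^*$.
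\end{lemma}
\begin{proof}
The \emph{phase} of a close pair consists of its two states and its relative position. Consider \emph{free rounds}, defined as above but with the third scout removed. Their possible outcomes form a finite graph on the phases, labelled by the displacement of the first member. For each edge, fix a finite execution that realizes it. Let $\cL^*$ consist of $\cL$ and the lines spanned by the displacements of the simple cycles of this graph.

Suppose that the third scout is sufficiently far from all these lines through the pair. By Lemma~\ref{l:run}(a) it is not restless, so we can make it idle. Every phase accessible from the present one can then be realized in a bounded number of activations, with the third scout still far from the lines. By Lemma~\ref{l:restart}(i), \eqref{e:rest} and Lemma~\ref{l:run}(c), free rounds from these phases end almost surely, and their radii have exponential tails. So the pair is a walk of the kind treated in Lemma~\ref{l:esc}. Move it to a closed class of phases.

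If all cycles of the class have zero displacement, then the pair stays in a bounded set and its runs stay near finitely many lines. It moves forever, meeting neither the third scout nor any target far from those lines. This contradicts Lemma~\ref{l:restart}(ii).

Otherwise take an outward functional $\varphi$ and a simple cycle with $\varphi(u)>0$. Repeating this cycle keeps the pair near a line of direction $u$, and hence away from the third scout. By Lemma~\ref{l:esc}, the pair can thus reach a position from which it needs an infinite expected number of rounds to enter a half-space containing the third scout. This also contradicts Lemma~\ref{l:restart}(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:red}]
Consider the configurations at the starts of rounds. Those of diameter below a large constant give the low states, with $X$ the position of the first scout. In any other configuration the scouts occupy two distant \emph{sites}, one holding the pair and one the third scout.

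Fix a primitive integer vector on each line of $\cL^*$. By Lemma~\ref{l:align}, for a unique such vector $v$, the sites are near $X$ and $X+nv$ with $n>0$. Here $X$ is the position of a designated scout at the first site. The configuration is determined by $X$, $n$ and finitely many further data. In a run two scouts stand still and the runner joins one of them, so every round changes $X$ and $n$ by bounded amounts. By Lemma~\ref{l:run}(a), all visited points are near $X+\R v+\ell$ for some $\ell\in\cL$. This defines $\mathcal P$.

Only the outcome of a run can have a probability that depends on $n$. Surround each site with a box of large fixed radius, and observe the run while it is in these boxes. By Lemma~\ref{l:run}(b), each excursion outside them stays in a tube of bounded width around a ray from one of the sites. Unless this is the tube that joins the two boxes, the law of the return does not depend on $n$.

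Enlarge the boxes so that the joining tube consists of whole cross-sections, and apply Lemma~\ref{l:tame}(b) to it. In doing so, kill the runner if it leaves the tube sideways or enters a closed class whose cycles all have zero displacement. Neither event occurs in a reachable configuration, and with this convention exit or killing is certain. The observed run is thus a finite chain whose transition probabilities are tame along residue classes of $n$. By Lemma~\ref{l:tame}(a), so are the probabilities of its outcomes.

Finally, take the level to be $\lfloor n/L\rfloor$ and record $n\bmod L$ in the type. Here $L$ is a common multiple of the periods that exceeds all jumps of $n$. Keep only the types that occur at infinitely many levels. For these the killing probability is tame and vanishes infinitely often, so it vanishes at all large levels. Increasing $n_0$ completes the construction.
\end{proof}

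\subsection{The Team Can Be Shifted Cheaply}\label{s:shift}

\begin{proof}[Proof of Proposition~\ref{p:shift}]
If the process can reach a closed irreducible class of base states, let $z_0$ be a state in it.

Otherwise it can reach a state from which no low state is accessible. Indeed, if not, then a reachable low state with a minimal set of accessible low states would lie in a closed irreducible class. In this second case, continue to a state $z_0$ whose type $q_0$ lies in a closed strongly connected component of the graph of arcs. No closed path of arcs at $q_0$ lowers the level, since it could be repeated until a low state was reached. Such paths can therefore be concatenated freely, starting from $z_0$.

In both cases $z_0$ is regular. Fix a finite execution leading to it. Let $W$ be the span of the vectors $\Delta(\gamma)-\Delta(\gamma')$, where $\gamma,\gamma'$ are paths from $z_0$ that end in the same base state. We claim that
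\begin{equation}\label{e:rank}
\dim W\ge d-3 .
\end{equation}

Let $n_*$ be the larger of $n_0$ and the level of $z_0$. Cut a path from $z_0$ to a level $n>n_*$ at its last visits to the levels $n_*,\dots,n$. Modulo $W$, the initial part has only finitely many possible displacements. Each later piece rises by one level and never goes below its starting level, so it can be used at any level from $n_0$ upwards. Two pieces with the same initial and final types can be substituted for each other, and hence have the same displacement modulo $W$. The pieces thus form a walk in a finite labelled graph.

Let $\gamma,\gamma'$ be simple cycles erased from this walk, with $k$ and $k'$ pieces. Inserting $k'$ copies of $\gamma$, or $k$ copies of $\gamma'$, gives two paths with the same end. Hence $\Delta(\gamma)/k=\Delta(\gamma')/k'$ modulo $W$. It follows that, modulo $W$, the position $X$ is always near one of finitely many lines. All visited points are therefore near finitely many subspaces of dimension at most $\dim W+3$. Lemma~\ref{l:restart}(ii) now gives \eqref{e:rank}.

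Choose pairs $\gamma_i,\gamma_i'$, for $1\le i\le17$, whose differences $v_i=\Delta(\gamma_i)-\Delta(\gamma'_i)$ are linearly independent. Extend each pair by a common path, back to $z_0$ in the first case and back to the type $q_0$ in the second. Put $\beta_0=\gamma_1'\cdots\gamma_{17}'$, and obtain $\beta_i$ from $\beta_0$ by replacing $\gamma_i'$ with $\gamma_i$. Consider the paths
\[
\beta_0^{\,17w-\sum_ik_i}\,\beta_1^{k_1}\cdots\beta_{17}^{k_{17}},\qquad k\in\{0,\dots,w-1\}^{17}.
\]
They all end in the same base state $z_w$, with displacements $17w\Delta(\beta_0)+\sum_ik_iv_i$. Each has $O(w)$ steps, at levels $O(w)$. By tameness its probability is at least $e^{-Cw^2}$.

Along these paths $X$ stays near the span of $\Delta(\beta_0),v_1,\dots,v_{17}$. The visited points are therefore near finitely many subspaces of dimension at most $20$, which do not depend on $w$. Since $d\ge21$, we can choose $x$ far from all of them and not visited on the way to $z_0$.
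\end{proof}

\subsection{One Counter Cannot Cover a Box}\label{s:box}

We now prove Proposition~\ref{p:box}. Put $J=w^2$, so that $\log t=O(J)$. Replace the $k_i$ by independent variables with characteristic function $\exp(-\frac J2(1-\cos\theta))$. Such a variable takes each value in $\{0,\dots,w-1\}$ with probability at least $c/w$, so it suffices to prove the proposition for this starting law. Modulo a subspace $W$, the point $X_0$ is then $(15-\dim W,J,0)$-smooth in the sense of Section~\ref{s:smooth}.

The positions at successive visits to a fixed base state $z$ form a random walk, possibly killed. For $\dim W\le8$, Lemma~\ref{l:hit}(b) therefore gives
\begin{equation}\label{e:one}
\PP\big(X\in y+W\text{ at one of the first $t+2$ visits to }z\big)\le CJ^{-3/2}.
\end{equation}
This handles any fixed finite set of base states. We may thus consider only visits at levels above a large constant $n_1$, and assume that no finite closed set is accessible. We also discard the types that are accessible at only finitely many levels.

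There are too many levels for a union bound over all $z$. We will show that a visit to a given type is either likely to be followed by a visit to one of $O(\log t)$ reference states, or else adds fresh randomness to the position.

\paragraph{Legs.}
We first coarsen the levels. Put $D=|Q|$. From $(n,q)$ with $n$ large, the process almost surely reaches one of the levels $n\pm D$. Say that it reaches $n+D$ first with probability at least $1/2$ for infinitely many $n$; the other case is symmetric. Two of its first visits to the levels $n,\dots,n+D$ have the same type.

So there are $q'$ and $0\le i<j\le D$ such that, with probability at least $c$, the process goes from $(n,q)$ to $(n+i,q')$ and then to $(n+j,q')$, staying in the levels $(n-D,n+D]$. By Lemma~\ref{l:tame}(a) the probabilities of these two passages are tame, so they are bounded below for all large $n$. The second passage can be repeated. Hence, with probability bounded below, the process climbs any fixed number of levels without ever falling $2D$ below its running maximum.

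Now redefine the level as the last multiple of $3D$ visited, divided by $3D$, and record the offset from that multiple in the type. The result is again a counter process. A \emph{leg} is a stretch of it that ends at the next change of level. Along the climb just described, all legs after the first go in the same direction.

The \emph{kind} $e$ of a leg records its loop erasure, as a sequence of arcs, and the span $V_e$ of the displacements of the erased cycles. Let $\Delta(e)$ be the displacement of the loop erasure, and let $\delta(e)=\pm1$ be the change of level. The displacement of the leg lies in $\Delta(e)+V_e$, and its partial displacements are near $V_e$. There are finitely many kinds. Their probabilities $p_e(n)$ are tame, by Lemma~\ref{l:tame}(a) applied to the chain that remembers the current loop erasure and span.

Thus $p_e(n)$ equals $p_e+O(1/n)$ with $p_e>0$, or has order $1/n$, or is $O(n^{-2})$. In the first case call $e$ \emph{typical}. The typical kinds, with probabilities $p_e$, define the \emph{limit chain} on the types. The climb above shows the following.
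\begin{equation}\label{e:climb}
\text{From every type, paths of typical kinds change the level by arbitrarily large amounts.}
\end{equation}

A closed class of the limit chain is \emph{centered} if the level has zero drift in it, and \emph{ballistic} otherwise. In a centered class the level has positive asymptotic variance, by \eqref{e:climb}. Call $e$ \emph{rare} if it starts in a centered class and $p_e(n)$ has order $1/n$. A \emph{$0$-path} is a path of typical kinds, and a \emph{$1$-path} is a path of typical and rare kinds.

For a path $\pi$, let $\spn\pi$ be spanned by the spaces $V_e$ of its kinds and by the displacements of all simple cycles formed from its kinds. Only finitely many subspaces arise in this way. While the legs follow $\pi$, the displacement of the process stays near $\spn\pi$.

\begin{lemma}\label{l:ref}
There is $\varepsilon>0$ such that the following holds for large $n$. From $(n,q)$, with probability at least $1/2$, the legs follow a $1$-path until the level belongs to $\mathcal R=\{\lceil(1+\varepsilon)^j\rceil:j\ge0\}$.
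\end{lemma}
\begin{proof}
Stop on reaching $\mathcal R$, or after the first leg that is neither typical nor rare. Choose a function $h$ on types such that, in the limit chain, the level plus $h$ is a martingale until a ballistic class is entered. Let $Y$ be the level plus $h$, minus $n$. Before stopping or entering a ballistic class, $|Y|=O(\varepsilon n+1)$, and the drift of $Y$ per leg is $O(1/n)$.

By \eqref{e:climb}, within a fixed number $r$ of legs, with probability at least $c$, either $Y$ changes by at least one or this stage ends. For small $\varepsilon$, the sum of $Y^2$ and the indicator that the stage has ended therefore grows in expectation by at least $c/2$ in every $r$ legs. So the stage has $O(\varepsilon^2n^2+1)$ legs in expectation, and $O(\varepsilon^2n+1)$ of them are rare. It also has $O(\varepsilon^2n+1)$ legs from transient types, since these types are entered only initially or by a rare leg. In a ballistic class we stop after $O(\varepsilon n+1)$ legs in expectation.

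A leg that is neither typical nor rare has probability $O(n^{-2})$ in a centered class and $O(1/n)$ elsewhere. The probability of seeing one is therefore $O(\varepsilon+1/n)$.
\end{proof}

\paragraph{Trials.}
Fix $i\in\{0,1\}$ and constants $K,K'$. A \emph{trial} from $(n,q)$ ends when the level first differs from $n$ by $\lceil Kn^{i/2}\rceil$, or after $K'n^i$ legs.

\begin{lemma}\label{l:trial}
Let $\pi$ be an $i$-path from $q$. There are $K,K',c$ such that the following holds for large $n$. Let $\xi$ be the displacement of a trial from $(n,q)$, and let $z$ be its final base state. If $H$ is a subspace modulo which $\spn\pi$ has dimension at least two, then every function $f$ satisfies
\[
\PP\big(\xi\notin f(z)+H\big)\ge c .
\]
\end{lemma}
\begin{proof}
Lengthen $\pi$ so that it ends in a closed class and contains every typical kind of each closed class that it enters. This only enlarges its span. A \emph{plan} is $\pi$ with some extra cycles, formed from its kinds, inserted. We use only finitely many plans.

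To \emph{execute} a plan is to perform its legs in order, with two additions. Just before each rare leg, insert a closed $0$-path of at most $n$ legs along which the level changes by at most $\sqrt n$. At the end, append a $0$-path that stops on reaching a level $n\pm\lceil Kn^{i/2}\rceil$. For suitable $K$ and $K'$, the appended path may be limited to $O(n^i)$ legs so that every execution is a complete trial.

The \emph{weight} of an execution is the product of $p_e$ over its typical legs and of $1/n$ over its rare legs. It has $O(n)$ legs, so its probability is at least $c$ times its weight. The closed paths allowed before a rare leg have total weight at least $cn$. Indeed, this weight is the expected number of visits of the centered limit chain to its starting type, within $n$ legs and before the level moves by $\sqrt n$. The appended paths have total weight at least $c$, by \eqref{e:climb} if $i=0$ and by the central limit theorem if $i=1$. So the executions of each plan have total weight at least $c$.

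Suppose first that $V_e\not\subseteq H$ for some kind $e$ of $\pi$. The trial contains such a leg with probability at least $c$. Given the base states at the ends of all its legs, the legs are independent. The two parts of Lemma~\ref{l:loop} then give the claim.

Assume now that $H$ contains all these $V_e$. The cycles formed from the kinds of $\pi$ span at least two dimensions modulo $H$. So there is a linear functional $\varphi$, vanishing on $H$, for which no constant $\kappa$ satisfies
\begin{equation}\label{e:kappa}
\varphi(\Delta(\gamma))=\kappa\,\delta(\gamma)
\end{equation}
on all these simple cycles $\gamma$. On an execution, $\varphi(\xi)$ is determined by the sequence of kinds.

Suppose that no $\kappa$ works even for the cycles of typical kinds. Then one such cycle, or an integer combination of two, has zero change of level and a nonzero value of $\varphi$. The coefficients can be taken from a fixed finite set. Inserting the positive and the negative terms separately gives two plans with the same rare legs, the same change of level, and different values of $\varphi$. Pair those executions of the two plans that have the same additions. Paired executions have comparable weights, the same final state, and different values of $\varphi(\xi)$. So $f$ is wrong on at least one member of each pair.

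In the remaining case, some $\kappa$ satisfies \eqref{e:kappa} on all cycles of typical kinds, but fails on another cycle $\gamma$. Put $\psi=\varphi\circ\Delta-\kappa\delta$. The inserted closed paths contribute zero to $\psi$, and the contribution of the appended path is determined by its final type. Consider the plans with $0,1,\dots,2|Q|$ extra copies of $\gamma$. Executions have only $2|Q|$ possible final states. Hence two of these plans reach the same final state, each with probability at least $c$. They do so with different values of $\varphi(\xi)$.
\end{proof}

Now perform trials one after another. Each begins at the first visit to the type $q$, at a level above $n_1$, that does not precede the end of the previous trial. Let $\mathcal G_k$ record the base states at the beginnings and ends of the first $k$ trials and at the beginning of trial $k+1$. Given $\mathcal G_k$, the displacements of these trials, the displacements between them, the point $X_0$, and the subsequent increments are independent.

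\begin{lemma}\label{l:noise}
Suppose that $\dim\spn\pi\ge\dim W+m+1$ and $k\ge1$. On the event that trial $k+1$ takes place, and given $\mathcal G_k$, its starting position modulo $W$ is $(m,\lceil ck\rceil,\eta_k)$-smooth. The expectation of $\eta_k$ on this event is at most $Ce^{-ck}$.
\end{lemma}
\begin{proof}
Work modulo $W$. Let $\xi_j$ be the displacement of trial $j$. Let $u_j=\xi_j-\xi_j'$, where $\xi'_j$ is an independent copy given the initial and final base states of the trial. By the inequality $a\le e^{-(1-a^2)/2}$ for $0\le a\le1$ and by Jensen's inequality,
\[
\Big|\E\big[e^{i\theta\cdot\sum_{j\le k}\xi_j}\mid\mathcal G_k\big]\Big|
\le\E\Big[\exp\Big(-\tfrac12\sum_{j\le k}(1-\cos\theta\cdot u_j)\Big)\Bigm|\mathcal G_k\Big].
\]
By Lemma~\ref{l:trial}, given the earlier trials, $u_j$ avoids any prescribed subspace of dimension less than $m$ with probability at least $c$. Collect linearly independent $m$-tuples greedily. Except with probability $Ce^{-ck}$, we obtain $\lceil ck\rceil$ disjoint tuples. By the inequality of arithmetic and geometric means, the exponential above is then at most the average over these tuples of $\exp(-\frac12\lceil ck\rceil\sum_l(1-\cos\theta\cdot u_l))$. Take $\eta_k$ to be the conditional probability that the collection fails.
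\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:box}]
Fix a type $q$. We bound the probability that $X_j=y$, for some $j\le t$, at a visit to $q$ above level $n_1$. Let $d_i$ be the largest dimension of the span of an $i$-path from $q$. There are three cases.

\emph{Case 1: $d_1\le8$.} Apply Lemma~\ref{l:ref} at the first such visit with $X_j=y$. Its level is at most $2t$. With probability at least $1/2$, the process next enters $\mathcal R$ at a position near $y+W$, where $W$ is one of finitely many subspaces of dimension at most $8$. This happens at a level at most $4t$, and at one of the first $t+2$ visits to the base state in question. There are $O(J)$ such base states. By \eqref{e:one}, the probability is $O(J^{-1/2})$.

\emph{Case 2: $d_0\ge6$.} Use trials with $i=0$, and apply Lemma~\ref{l:noise} with $W=\{0\}$ and $m=5$. Every visit under consideration belongs to a trial. A trial can visit only a bounded number of base states, which are determined by its initial state. Apply Lemma~\ref{l:hit}(b) to the visits to each of them, using the smoothness provided either by $X_0$ or by the earlier trials. Trial $k+1$ then contributes at most
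\[
CJ\min\{J^{-13/2},\,k^{-3/2}\}.
\]
Splitting the sum over $k$ at $J^3$ gives $O(J^{-1/2})$.

\emph{Case 3: $d_0\le5$ and $d_1\ge9$.} Use trials with $i=1$. Let $\mathcal W$ be the family of spans of $0$-paths from $q$. We cover the visits to $q$ in a trial by \emph{episodes}. An episode starts at the first visit to $q$ not yet covered. It lasts as long as the displacement since its start is near some member of $\mathcal W$.

In a trial from level $n$, each episode lasts at least $n/4$ legs with conditional probability at least $c$, because all these legs are typical with that probability. The trial has at most $K'n$ legs, so the expected number of episodes is bounded.

For each $W\in\mathcal W$, Lemma~\ref{l:noise} applies with $m=3$, and $X_0$ is $(10,J,0)$-smooth modulo $W$. By Lemma~\ref{l:hit}(a), trial $k+1$ contributes at most $C\min\{J^{-5},k^{-3/2}\}$. The sum over $k$ is $O(J^{-3/2})$.

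All the bounds are uniform in $y$ and in the initial state. Summing over the finitely many types proves the proposition.
\end{proof}

\section{Random Walk Estimates}\label{s:rw}

The four lemmas of this section do not depend on Section~\ref{s:main}, apart from the definition of a tame sequence.

\subsection{Escape from a Half-Space}

Let $(Y_j,Q_j)$ be a Markov chain in which $Y_j\in\Z^d$ has bounded increments and $(Q_j)$ is finite and irreducible. Each step also carries a radius $R_{j+1}\ge0$ with an exponential tail. Assume that the law of $(Y_{j+1}-Y_j,Q_{j+1},R_{j+1})$ given the past depends only on $Q_j$. Let $\mu$ be the drift of $Y$. Call a linear functional $\varphi$ \emph{outward} if $\varphi(\mu)\ge0$ and $\varphi$ is nonzero on the displacement of some cycle.

\begin{lemma}\label{l:esc}
If some cycle has nonzero displacement, then an outward functional exists. For every outward $\varphi$, the displacement $u$ of some simple cycle has $\varphi(u)>0$. Moreover, if $\varphi(Y_0)-b$ is large enough, then the first $j$ for which the ball of radius $R_{j+1}$ about $Y_j$ meets $\{\varphi\le b\}$ has infinite mean.
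\end{lemma}
\begin{proof}
Take $\varphi=\langle\mu,\cdot\rangle$ if $\mu\ne0$, and otherwise $\varphi=\langle u,\cdot\rangle$ for a nonzero cycle displacement $u$. The drift is a combination, with positive coefficients, of the displacements of all simple cycles. This gives the first two claims.

At the returns to $Q_0$, the values $\varphi(Y_j)$ form a nonconstant random walk $S$ with nonnegative mean. The distance explored between consecutive returns is a radius $R'$ with an exponential tail. If the mean is positive, the law of large numbers and the Borel--Cantelli lemma show that the half-space is avoided forever with positive probability. If the mean is zero, we use \cite[Lemma 3.3]{CELU}. For such i.i.d.\ pairs of steps and radii, it states that when $S_0-b$ is large enough,
\[
\PP(S_j-R'_{j+1}>b\text{ for all }j<k)\ge c/\sqrt k\qquad(k\ge1).
\]
Summing over $k$ completes the proof.
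\end{proof}

\subsection{Crossing a Long Strip}

\begin{lemma}\label{l:tame}
\begin{enumerate}
\item[(a)] If a Markov chain on a fixed finite set has tame transition probabilities, then its absorption probabilities are tame.
\item[(b)] Consider a chain on $\{1,\dots,n\}\times B$, with $B$ finite, whose first coordinate has bounded increments. Assume that its transition rule depends neither on $n$ nor on the first coordinate. The chain is stopped when it exits the strip or is killed, and this happens almost surely from every state. Fix a starting state, and either an exit state or killing, with positions measured from the ends of the strip. Then the probability of that outcome is tame along each residue class of $n$ modulo some period.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Tame sequences are closed under sums, products, and quotients with nonzero denominator. Eliminating a nonabsorbing state $z$ replaces $p_{ij}$ by $p_{ij}+p_{iz}p_{zj}/\sum_{k\ne z}p_{zk}$. This uses only those operations.

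(b) We use the argument behind \cite{Kan,AB}. Choose one outgoing transition at each state of the strip, and weight the choice by the product of their probabilities. By the Markov chain tree theorem \cite{LR}, the probability in question is a quotient. Its denominator is the total weight of the acyclic choices. Its numerator is the total weight of those acyclic choices that lead from the start to the given outcome.

Read a choice column by column. To check both conditions, it suffices to remember where the chosen transitions first lead out of the columns read so far, from the start and from each state in the last few columns. This is finite information. So, for large $n$, the numerator and the denominator have the form $a^{\mathsf T}M^{n-n'}b$, with fixed nonnegative $a,M,b$ and a fixed $n'$.

Pass to a power of $M$ whose irreducible diagonal blocks are primitive or zero, and fix the residue of $n$. Delete the indices that lie on no path from the support of the initial vector to that of the final one. If the remaining matrix is nilpotent, the sequence is eventually zero. Otherwise, by the Perron--Frobenius theorem, its spectral radius $\lambda$ is its only eigenvalue of largest modulus. The $k$-th term is then a polynomial in $k$ times $\lambda^k$, up to an exponentially smaller error. It is also at least $c\lambda^k$, so the polynomial is nonzero and the sequence is tame.
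\end{proof}

\subsection{Hitting a Point from a Smooth Start}\label{s:smooth}

A random vector $\xi\in\Z^d$ is \emph{$(m,J,\eta)$-smooth} if there are random linearly independent $u_1,\dots,u_m\in\Z^d$ such that
\[
|\E e^{i\theta\cdot\xi}|\le\eta+\E\exp\Big(-\frac J2\sum_{l=1}^m(1-\cos\theta\cdot u_l)\Big)\qquad\text{for all }\theta .
\]
Adding an independent vector preserves this property.

\begin{lemma}\label{l:hit}
Let $m\ge3$, $J\ge1$ and $t\ge2$, and let $\xi$ be $(m,J,\eta)$-smooth. With $C$ depending only on $m$, the following hold for every $y$.
\begin{enumerate}
\item[(a)] $\PP(\xi=y)\le C(J^{-m/2}+\eta)$.
\item[(b)] For every random walk $S$ on $\Z^d$, possibly killed and independent of $\xi$,
\[
\PP(\xi+S_j=y\text{ for some }j\le t)\le C(J^{1-m/2}+\eta)\log t .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Give each torus its normalized Haar measure. For fixed $u_1,\dots,u_m$, the homomorphism $\rho(\theta)=(\theta\cdot u_l)_{l\le m}$ from the $d$-torus onto the $m$-torus preserves measure. Fourier inversion gives (a).

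For (b), we may assume $S_0=0$. Kill the walk with an additional probability $1/t$ at each step. Let $G$ be the resulting Green function, and put $\Psi(\theta)=1-\E[e^{i\theta\cdot S_1};\text{ not killed}]$. Then $\operatorname{Re}\Psi\ge1/t$ and $|\Psi|\le2$. The additional killing spares the first $t$ steps with probability at least $1/4$. So the probability in (b) is at most
\begin{equation}\label{e:green}
\frac{4\,\E G(y-\xi)}{G(0)}\le\frac4{G(0)}\int\frac{|\E e^{i\theta\cdot\xi}|}{|\Psi(\theta)|}\,d\theta .
\end{equation}

Put $A(r)=\{|\Psi|\le r\}$. The integral of $\operatorname{Re}(r+\Psi)^{-1}$ is the Green function at $0$ of the continuous-time walk with further killing at rate $r$. It is therefore at most $G(0)$. The integrand is positive, and it is at least $1/(4r)$ on $A(r)$. Hence $|A(r)|\le4rG(0)$.

The function $\Psi$ is negative definite, so $\sqrt{|\Psi|}$ is subadditive \cite[\S7]{BF}. For an integer $k\ge1$, put $B_k=\rho^{-1}((-\pi/k,\pi/k]^m)$. Suppose that the fiber of $A(r)$ over a point $a$ of this cube contains $\theta_0$. Translation by $(k-1)\theta_0$ maps that fiber into the fiber of $A(k^2r)$ over $ka$. The map $a\mapsto ka$ is a bijection from the cube to the $m$-torus, and it multiplies measure by $k^m$. Integrating over the fibers gives
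\[
|A(r)\cap B_k|\le k^{-m}|A(k^2r)|\le4k^{2-m}rG(0).
\]
Outside $B_{2k}$, the exponential in the definition of smoothness is at most $e^{-cJ/k^2}$. Summing over dyadic $k\le\sqrt J$, its integral over $A(r)$ is at most $CJ^{1-m/2}rG(0)$. Consequently
\[
\int_{A(r)}|\E e^{i\theta\cdot\xi}|\,d\theta\le C(J^{1-m/2}+\eta)\,rG(0).
\]
Now split the integral in \eqref{e:green} according to the $O(\log t)$ dyadic ranges of $|\Psi|$.
\end{proof}

\subsection{Loops Make a Displacement Uncertain}

For a random vector $\xi$ and a subspace $H$, put $U_H(\xi)=1-\max_a\PP(\xi\in a+H)$.

\begin{lemma}\label{l:loop}
\begin{enumerate}
\item[(a)] Run a Markov chain on $N$ states, with displacements on its transitions, until it is absorbed, and condition on the absorbing state. Let $\xi$ be the total displacement, and let $V$ be the span of the displacements of the cycles removed by chronological loop erasure. Then $U_H(\xi)\ge\PP(V\not\subseteq H)/(2N)$.
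\item[(b)] For independent $\xi_1,\dots,\xi_k$, we have $U_H(\sum_j\xi_j)\ge c\min\{1,\sum_jU_H(\xi_j)\}$ with an absolute constant $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work modulo $H$.

(a) The conditioned process is again a Markov chain. If $V\ne\{0\}$, the first erased cycle with nonzero displacement shows that some excursion between consecutive visits to a state has nonzero displacement. So for some state $z$, such an excursion from $z$ occurs with probability at least $\PP(V\ne\{0\})/N$.

Condition on visiting $z$, and on the path before the first and after the last visit to it. The displacement $\sigma$ in between is a sum of a geometric number of i.i.d.\ excursions. Restarting when the partial sum first equals $a$ shows that $\PP(\sigma=a)\le\PP(\sigma=0)$. In particular $\PP(\sigma=a)\le1/2$ for $a\ne0$. After a first nonzero excursion, the remainder is a copy of $\sigma$, and it cancels that excursion with probability at most $1/2$. Thus $\sigma$ avoids any prescribed value with probability at least half that of having a nonzero excursion. Averaging proves (a).

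(b) Adding an independent term cannot decrease $U_H$. So we may assume that every $U_H(\xi_j)$ is below $1/10$. Choose a subfamily whose values have a sum $\tau$ between $\min\{1/10,\sum_jU_H(\xi_j)\}$ and $1/5$. The sum of its vectors equals the sum of their modes with probability at least $4/5$. It differs from that value whenever exactly one term differs from its mode, and this has probability at least $4\tau/5$.
\end{proof}

\section{Two Pebbles on $\Z^d$}\label{s:peb}

Theorem~\ref{t:main} also has a consequence that involves no scheduler. Consider one probabilistic finite automaton with two distinguishable pebbles, all starting at the origin. At each step it senses which pebbles lie on its point, and it may carry them along when it moves.

\begin{theorem}
For $d\ge21$ and every such automaton, some point of $\Z^d$ has infinite mean hitting time.
\end{theorem}
\begin{proof}
Simulate the automaton by a leader and the pebbles by two followers, with disjoint state sets. To carry a pebble, the leader displays a request that names a follower and a step. That follower takes the step when it sees the request, and otherwise stands still. The leader waits until the requested followers have left, and then takes the same step.

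Under every fair scheduler this reproduces the trajectory of the automaton, with at most three moves for each of its steps. If all mean hitting times were finite, these three scouts would form an effective protocol, contrary to Theorem~\ref{t:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~Anselmo and A.~Bertoni. On 2PFA's and the Hadamard quotient of formal power series. \emph{Bull. Belg. Math. Soc.}, 1, 1994.

\bibitem{BF} C.~Berg and G.~Forst. \emph{Potential Theory on Locally Compact Abelian Groups}. Springer, 1975.

\bibitem{BS} M.~Blum and W.~J. Sakoda. On the capability of finite automata in 2 and 3 dimensional space. In \emph{Proc. FOCS}, pages 147--161, 1977.

\bibitem{BUW} S.~Brandt, J.~Uitto, and R.~Wattenhofer. A tight lower bound for semi-synchronous collaborative grid exploration. In \emph{Proc. DISC}, pages 13:1--13:17, 2018.

\bibitem{CELU} L.~Cohen, Y.~Emek, O.~Louidor, and J.~Uitto. Exploring an infinite space with finite memory scouts. In \emph{Proc. SODA}, 2017. Numbering as in arXiv:1704.02380.

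\bibitem{DNOP} S.~Dobrev, L.~Narayanan, J.~Opatrny, and D.~Pankratov. Exploration of high-dimensional grids by finite automata. In \emph{Proc. ICALP}, pages 139:1--139:16, 2019. Numbering as in arXiv:1902.03693.

\bibitem{ELSUW} Y.~Emek, T.~Langner, D.~Stolz, J.~Uitto, and R.~Wattenhofer. How many ants does it take to find the food? \emph{Theor. Comput. Sci.}, 608:255--267, 2015.

\bibitem{FKLS} O.~Feinerman, A.~Korman, Z.~Lotker, and J.-S. Sereni. Collaborative search on the plane without communication. In \emph{Proc. PODC}, pages 77--86, 2012.

\bibitem{Fre} R.~Freivalds. Probabilistic two-way machines. In \emph{Proc. MFCS}, pages 33--45, 1981.

\bibitem{Hal} G.~Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.}, 8:197--211, 1977.

\bibitem{Kan} J.~Ka\c{n}eps. Stochasticity of languages that can be recognized by two-sided finite probabilistic automata. \emph{Diskr. Mat.}, 1(4):63--77, 1989.

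\bibitem{KK} E.~G. Kondakova and A.~Ya. Kanel-Belov. Probabilistic methods of bypassing the maze using stones and a random number sensor (in Russian). arXiv:1912.04701, 2019.

\bibitem{LR} F.~T. Leighton and R.~L. Rivest. Estimating a probability using finite memory. \emph{IEEE Trans. Inform. Theory}, 32(6):733--742, 1986.

\bibitem{LPSZ} R.~Lyons, Y.~Peres, X.~Sun, and T.~Zheng. Occupation measure of random walks and wired spanning forests in balls of Cayley graphs. arXiv:1705.03576, 2017.

\end{thebibliography}

\end{document}
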